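\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{hyp}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}

\title[Elementary well posedness for a beam-wave system]{An elementary proof of local well posedness for a quasilinear beam-wave system modelling suspension bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasilinear beam-wave equations, local well posedness, modified energy, Galerkin method, suspension bridges}
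\subjclass[2020]{35G55, 35A01, 35B30}

\begin{abstract}
We give a short, self-contained proof of the local well posedness theorem of Feola, Giuliani, Iandoli and Massetti for a quasilinear beam-wave system on the circle. Two explicit substitutions remove the loss of derivatives in the coupling, with no paradifferential calculus. One weighted energy estimate then makes the Galerkin approximations compact in the strong topology, which gives existence and continuous dependence together. The proof lowers the Sobolev threshold from $s>5$ to $s>7/2$, and covers data of any size at which the wave equation is hyperbolic.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives an elementary proof of the local well posedness theorem of Feola, Giuliani, Iandoli and Massetti \cite{FGIM} for the beam-wave system
\begin{equation}\label{system}
\begin{cases}
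y_{tt}=-b(x)\,y_{xxxx}+By+F_1(x,h)+\alpha y_t+\gamma\,\mathtt f_b(t)\,,\\
\theta_{tt}=c(x)\,\theta_{xx}+C\theta+F_2(x,h)+\beta\theta_t+\delta\,\mathtt f_w(t)\,,
\end{cases}
\qquad x\in\T:=\R/2\pi\Z\,,
\end{equation}
where
\[
h=(h_1,\dots,h_6):=(y,y_x,y_{xx},\theta,\theta_x,\theta_{xx})\,.
\]
All functions are real valued. Here $\alpha,\beta,\gamma,\delta$ are constants, $b,c,\mathtt f_b,\mathtt f_w$ are smooth, and $F_1,F_2$ are quadratic forms in $h$ with coefficients in $C^\infty(\T)$. The lower order terms $B,C$ are time independent linear operators, not necessarily local, such that
\begin{equation}\label{BC}
B\in\mathcal L(H^{\nu+2};H^\nu)\,,\qquad C\in\mathcal L(H^{\nu+1};H^\nu)\,,\qquad\forall\,\nu\ge0\,.
\end{equation}

In the application to suspension bridges, $y$ measures how far the midline of the deck moves vertically and $\theta$ how much the deck twists about it. This is the fish-bone description of \cite{BG}. The second derivatives in $F_1,F_2$ are motivated by the model with deformable cables in \cite{AG}; see \cite[Section 1.2]{FGIM}.

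\subsection{Main result}
We write $U=(y,y_t,\theta,\theta_t)$ and set
\[
X^s:=H^{s+1}\times H^{s-1}\times H^{s+\frac12}\times H^{s-\frac12}\,,\qquad
a[U]:=c(x)+\pa_{h_6}F_2(x,h)\,.
\]
Thus $a[U]$ is the square of the speed of the torsional waves. Solutions are understood in the sense of distributions; those in $C^0([0,T];X^s)$ with $s>7/2$ are classical.

\begin{hyp}[Ellipticity]\label{hyp}
One has $b>\mathtt c_1$ and $c>\mathtt c_2$ on $\T$, for some $\mathtt c_1,\mathtt c_2>0$.
\end{hyp}

\begin{theorem}[Local well posedness]\label{main}
Assume Hypothesis \ref{hyp}. Given $\sigma>7/2$ and $r,\lambda>0$, let
\[
\mathcal D:=\{U_0\in X^\sigma\,:\,\|U_0\|_{X^\sigma}\le r\,,\ \ a[U_0]\ge\lambda\ \text{on }\T\}\,.
\]
There is $T>0$, depending only on $\sigma,r,\lambda$ and the system, such that for every $s\ge\sigma$:
\begin{itemize}
\item[(i)] for each $U_0\in\mathcal D\cap X^s$, system \eqref{system} has a solution $U\in C^0([0,T];X^s)$ with $U(0)=U_0$;
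\item[(ii)] any solution in $C^0([0,T');X^\sigma)$, $T'\le T$, with the same datum coincides with $U$ on $[0,T')$;
\item[(iii)] the map $U_0\mapsto U$ is continuous from $\mathcal D\cap X^s$, with the topology of $X^s$, to $C^0([0,T];X^s)$.
\end{itemize}
\end{theorem}

The following special case contains \cite[Theorem 1.2]{FGIM}, where $s>5$ and the time may also depend on $s$ and on norms of the data. We write $B_R(\cdot)$ for the open ball of radius $R$.

\begin{cor}[Small data]\label{small}
Assume Hypothesis \ref{hyp}. There are $R>0$, depending only on $\mathtt c_2$ and $F_2$, and $T>0$ with the following property. For all $s\ge5$ and all
\[
(y_0,y_1)\in(H^{s+1}\times H^{s-1})\cap B_R(H^6\times H^4)\,,\quad
(\theta_0,\theta_1)\in(H^{s+\frac12}\times H^{s-\frac12})\cap B_R(H^{\frac{11}2}\times H^{\frac92})\,,
\]
system \eqref{system} has a unique solution
\[
(y,\theta)\in C^0([0,T);H^{s+1}\times H^{s+\frac12})\cap C^1([0,T);H^{s-1}\times H^{s-\frac12})
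\]
with $U(0)=(y_0,y_1,\theta_0,\theta_1)$. It depends continuously on the datum in these norms, uniformly in $t$.
\end{cor}

\begin{proof}
Since $\pa_{h_6}F_2$ is linear in $h$, the Sobolev embedding gives $|\pa_{h_6}F_2|\le\mathtt c_2/2$ on these data when $R$ is small. Apply Theorem \ref{main} with $\sigma=5$, $r=2R$, $\lambda=\mathtt c_2/2$.
\end{proof}

Some comments are in order.

\medskip
\noindent\textbf{The order of $C$.}
In the introduction of \cite{FGIM} both $B$ and $C$ are said to have order two. For $C$ this is a misprint: the proof there uses order one (see Lemma 2.9 of that paper), as in \eqref{BC}. Order two cannot be allowed. Indeed $c=1$, $C=-2\pa_x^2$, $F_2=0$, $\beta=\delta=0$ give $\theta_{tt}=-\theta_{xx}$, which has no solution with $\theta_0=\eta\sum_{k\ge1}e^{-\sqrt k}\cos kx$ and $\theta_1=0$, however small $\eta>0$ is.

\medskip
\noindent\textbf{Boundary conditions.}
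Suppose that \eqref{system} is invariant under $(y,\theta)(t,x)\mapsto-(y,\theta)(t,-x)$. By uniqueness, odd data then give odd solutions, and these satisfy the hinged conditions $y=y_{xx}=\theta=0$ at $x=0,\pi$.

\medskip
\noindent\textbf{The energy method.}
The obstacle is the coupling. In $X^s$ the beam equation accepts a source in $H^{s-1}$, but $\theta_{xx}$ lies only in $H^{s-3/2}$. The wave equation accepts a source in $H^{s-1/2}$, but $y_{xx}$ lies only in $H^{s-1}$. Half a derivative is lost in each direction.

The only earlier proof we know is that of \cite{FGIM}. It paralinearizes the system in complex coordinates and diagonalizes it by a sequence of Bony--Weyl conjugations. It then solves the linear problem by parabolic regularization and a G\aa rding inequality, runs a Kato iteration, and concludes with the argument of Bona and Smith \cite{BS}. We replace these steps by two observations.

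First, once $b$ is normalized, the principal part of the linearized system is
\[
u_{tt}+\Lambda^4u=p\,v_{xx}\,,\qquad v_{tt}=a\,v_{xx}+q\,u_{xx}\,,\qquad\Lambda:=(1-\pa_x^2)^{1/2}\,.
\]
Both coupling terms disappear if $u$ and $v_t$ are replaced by
\[
u+\Lambda^{-2}(pv)\qquad\text{and}\qquad v_t-q\,\Lambda^{-2}u_t\,,
\]
while $u_t$ and $v$ are kept. This substitution is triangular, so it is exactly invertible whatever the size of $p$ and $q$.

Second, we estimate the Galerkin approximations with the extra Fourier weight $\min\{1,\eps\jap k\}$. For $\eps=1$ this is the $X^s$ bound. As $\eps\to0$ it shows that the high frequencies are uniformly small, so the Arzel\`a--Ascoli theorem applies in $C^0([0,T];X^s)$ itself.

\subsection{Related work}
The idea of decoupling \eqref{system} by an off-diagonal change of unknowns is due to \cite[Proposition 4.1]{FGIM}; our substitution is an explicit counterpart of their parametrix. Normal form corrections go back to Shatah \cite{Sh}, and were built into quasilinear energies in \cite{HITW}. Ozawa and Tsutsumi \cite{OT} traded time derivatives for space derivatives to remove a similar loss in the Zakharov system. The normalization of $b$ is the classical Liouville, or Barcilon--Gottlieb, transformation; see \cite{BK}. Lemma \ref{leibniz} is an elementary relative of the fractional Leibniz rule of \cite{KPV}. Proving continuity of a flow through frequency weights is an idea of Tao \cite{Tao} and of Koch and Tzvetkov \cite{KT}, and an abstract version is given in \cite{ABITZ}. No result of these papers is needed below.

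\section{Functional setting and a Leibniz rule}

Let $\jap\xi:=(1+\xi^2)^{1/2}$. We denote by $\|f\|_\nu^2=\sum_{k\in\Z}\jap k^{2\nu}|\hat f(k)|^2$ and $(\cdot,\cdot)_\nu$ the norm and scalar product of $H^\nu=H^\nu(\T;\R)$. Product spaces carry the Hilbert norm, and $\Pi_n$ is the projection on the frequencies $|k|\le n$. For $\nu>1/2$ the space $H^\nu$ is an algebra embedded in $C^0(\T)$. We also use
\begin{equation}\label{basic}
\|f\|_{L^\infty}+\|f_x\|_{L^\infty}\lesssim\sum_k\jap k|\hat f(k)|\lesssim\|f\|_2\,,\qquad
\|fg\|_\nu\lesssim\|f\|_2\|g\|_\nu\quad\text{for }|\nu|\le1\,.
\end{equation}
The last bound follows from $\jap{k+j}^\nu\lesssim\jap j\jap k^\nu$ and Young's convolution inequality.

For $s>7/2$ and $0<\eps\le1$, let $M=M_{s,\eps}$ be the Fourier multiplier with symbol
\[
m(\xi):=\jap\xi^{s-\frac12}\min\{1,\eps\jap\xi\}\,.
\]
Note that
\begin{equation}\label{Mbounds}
\|Mf\|_\nu\le\|f\|_{\nu+s-\frac12}\,,\qquad\|Mf\|_\nu\le\eps\|f\|_{\nu+s+\frac12}\,.
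\end{equation}

\medskip
\noindent\textbf{Notation.} The constants implicit in $\lesssim$ may depend on $s$ and on the system, but never on $\eps$ or $n$.

\begin{lemma}[Leibniz rule]\label{leibniz}
Let $G(x,h)$ be a polynomial of degree at most two in $h$, with coefficients in $C^\infty(\T)$. For all smooth $h:\T\to\R^6$,
\[
\Big\|M\big[G(x,h)\big]-\sum_{j=1}^6\pa_{h_j}G(x,h)\,Mh_j\Big\|_0\lesssim_G(1+\|h\|_2)^2\big(\|Mh\|_{-1}+\eps\big)\,.
\]
\end{lemma}

\begin{proof}
The function $\tilde m(\xi):=m(\xi)/\jap\xi$ is even and increases with $|\xi|$. Moreover $\tilde m(3\xi)\lesssim\tilde m(\xi)$ and $|m'|\lesssim\tilde m$ almost everywhere. Hence, if $|k_2|,|k_3|\le|k_1|$,
\[
|m(k_1+k_2+k_3)-m(k_1)|+m(k_2)+m(k_3)\lesssim\tilde m(k_1)\jap{k_2}\jap{k_3}\,.
\]
Expand a product $f_1f_2f_3$ in Fourier series and split the sum according to which $|k_i|$ is largest. Young's inequality $\ell^2*\ell^1*\ell^1\subset\ell^2$ and \eqref{basic} give
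\[
\Big\|M(f_1f_2f_3)-\sum_i(Mf_i)\prod_{j\ne i}f_j\Big\|_0\lesssim\sum_i\|Mf_i\|_{-1}\prod_{j\ne i}\|f_j\|_2\,.
\]
Each monomial of $G$ is such a product, in which every factor is either a component of $h$ or a fixed smooth function $d$, possibly $d=1$. Since $\|Md\|_0\lesssim\eps$ by \eqref{Mbounds}, the lemma follows.
\end{proof}

\begin{lemma}[Lower order operators]\label{lower}
If $B,C$ satisfy \eqref{BC}, then for all smooth $f$
\[
\|MBf\|_{-\frac12}\lesssim\|Mf\|_{\frac32}\,,\qquad\|MCf\|_0\lesssim\|Mf\|_1\,.
\]
\end{lemma}

\begin{proof}
Write $f=f^\flat+f^\sharp$, where $f^\flat$ contains the frequencies with $\eps\jap k\le1$. By \eqref{Mbounds},
\[
\|MBf\|_{-\frac12}\le\eps\|Bf^\flat\|_s+\|Bf^\sharp\|_{s-1}\lesssim\eps\|f^\flat\|_{s+2}+\|f^\sharp\|_{s+1}=\|Mf^\flat\|_{\frac32}+\|Mf^\sharp\|_{\frac32}\le2\|Mf\|_{\frac32}\,.
\]
The same splitting works for $C$.
\end{proof}

\section{Reduction of the system}

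Let $\rho:=b^{1/4}$. Modulo differential operators of order two,
\[
\rho^{-3/2}\circ b\,\pa_x^4\circ\rho^{3/2}\equiv\rho^4\pa_x^4+6\rho^3\rho_x\pa_x^3\equiv(\rho\,\pa_x)^4\,.
\]
We therefore set
\[
\tilde x=\kappa\int_0^x\frac{dx'}{\rho(x')}\,,\qquad\tilde t=\kappa^2t\,,\qquad y=\rho^{3/2}\tilde y\,,\qquad\theta=\tilde\theta\,,
\]
with $\kappa>0$ chosen so that $\tilde x(2\pi)=2\pi$. Then $x\mapsto\tilde x$ is a diffeomorphism of $\T$ and $\rho\,\pa_x=\kappa\,\pa_{\tilde x}$. This change of variables is an isomorphism of every $X^s$, and it preserves \eqref{BC}. The old $h$ is a linear function of the new one, with smooth coefficients.

Divide the first equation by $\kappa^4\rho^{3/2}$ and the second by $\kappa^4$. After dropping the tildes and renaming the lower order terms, we obtain
\begin{equation}\label{reduced}
\begin{cases}
y_{tt}+\Lambda^4y=G_1(x,h)+By+\alpha y_t+\mathtt f_b(t,x)\,,\\
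\theta_{tt}=G_2(x,h)+C\theta+\beta\theta_t+\mathtt f_w(t,x)\,.
\end{cases}
\end{equation}
Here $B,C$ satisfy \eqref{BC}, the forcing terms are smooth, and $G_1,G_2$ are as in Lemma \ref{leibniz}. The term $c\,\theta_{xx}$ is now part of $G_2$, and $\pa_{h_6}G_2$ is the old $a[U]$ multiplied by $(\kappa\rho)^{-2}>0$. So it suffices to prove Theorem \ref{main} for \eqref{reduced}, with $a[U]:=\pa_{h_6}G_2$ and new values of $r,\lambda$.

Three coefficients of the linearized system will matter:
\begin{equation}\label{apq}
a:=\pa_{h_6}G_2(x,h)\,,\qquad p:=\pa_{h_6}G_1(x,h)\,,\qquad q:=\pa_{h_3}G_2(x,h)\,.
\end{equation}
All the $\pa_{h_j}G_i$ are affine in $h$. For $\sigma>7/2$ we have
\begin{equation}\label{hbound}
\|h\|_2+\|h_t\|_{L^\infty}\lesssim\|h\|_{\sigma-\frac32}+\|h_t\|_{\sigma-3}\lesssim\|U\|_{X^\sigma}\,.
\end{equation}

Finally, we write \eqref{reduced} as $U_t=\mathcal F(t,U)$. For $s>7/2$ the space $H^{s-3/2}$ is an algebra, so $\mathcal F:[0,1]\times X^s\to X^{s-2}$ is continuous and bounded on bounded sets. If $U$ is a solution, continuous with values in $X^\sigma$, then
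\begin{equation}\label{class}
y,\theta\in C^0_tH^4\cap C^1_tH^2\cap C^2_tL^2\,,
\end{equation}
and $a,p,q$ are $C^1$ functions of $(t,x)$.

\section{Modified energy}

Let $\Pi$ be either $\Pi_n$ or the identity. On an interval $[0,\tau]$ we consider the linear system
\begin{equation}\label{linear}
u_{tt}+\Lambda^4u=\Pi(p\,v_{xx}+f)\,,\qquad v_{tt}=\Pi(a\,v_{xx}+q\,u_{xx}+g)\,,
\end{equation}
where $a,p,q\in C^1([0,\tau]\times\T)$ satisfy, at all times,
\begin{gather}
A^{-1}\le a\le A\,,\qquad|p|,|q|\le A\,,\label{condA}\\
\|(a,p,q)\|_2+\|(a_t,p_t,q_t)\|_{L^\infty}\le K\,.\label{condK}
\end{gather}
We measure solutions in
\[
Y^\mu:=H^{\mu+2}\times H^\mu\times H^1\times L^2\,,\qquad-1\le\mu\le0\,.
\]
The value $\mu=-1/2$ will give existence, and $\mu=0$ uniqueness.

\begin{proposition}[Energy estimate]\label{energy}
Assume \eqref{condA}--\eqref{condK}. Let $u=\Pi u$ and $v=\Pi v$ have the regularity \eqref{class} and solve \eqref{linear}. Set $N(t):=\|(u,u_t,v,v_t)(t)\|_{Y^\mu}$ and suppose that, for some $\eps\ge0$,
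\begin{equation}\label{source}
\|f\|_\mu+\|g\|_0\le K(N+\eps)\qquad\text{on }[0,\tau]\,.
\end{equation}
Then
\[
N(t)\le\mathtt C_A\,e^{\omega t}\big(N(0)+\eps\big)\,,\qquad t\in[0,\tau]\,,
\]
where $\mathtt C_A\ge1$ depends only on $A$, and $\omega\ge0$ only on $A$ and $K$.
\end{proposition}

\begin{proof}
Define
\[
\phi:=u+\Lambda^{-2}\Pi(pv)\,,\qquad\psi:=v_t-\Pi(q\,\Lambda^{-2}u_t)\,,
\]
\[
E:=\|\phi\|_{\mu+2}^2+\|u_t\|_\mu^2+(av_x,v_x)_0+\|v\|_0^2+\|\psi\|_0^2\,.
\]
Since $\|\phi-u\|_{\mu+2}\le A\|v\|_0$ and $\|\psi-v_t\|_0\le A\|u_t\|_\mu$, the energy $E$ is equivalent to $N^2$, with constants depending only on $A$.

We claim that the system decouples:
\begin{equation}\label{decoupled}
\begin{aligned}
\phi_t&=u_t+e_1\,,&\qquad u_{tt}&=-\Lambda^4\phi+e_2\,,\\
v_t&=\psi+e_3\,,&\qquad\psi_t&=\Pi\pa_x(av_x)+e_4\,,
\end{aligned}
\end{equation}
where
\begin{align*}
e_1&=\Lambda^{-2}\Pi(p_tv+pv_t)\,,\\
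e_2&=\Pi(f+pv-2p_xv_x-p_{xx}v)\,,\\
e_3&=\Pi(q\,\Lambda^{-2}u_t)\,,\\
e_4&=\Pi\Big(g-a_xv_x-q_t\,\Lambda^{-2}u_t+q\big[u+\Pi(pv)-\Lambda^{-2}e_2\big]\Big)\,.
\end{align*}
The equations for $\phi_t$ and $v_t$ follow from the definitions. The one for $u_{tt}$ follows from
\[
\Lambda^2(pv)+pv_{xx}=pv-2p_xv_x-p_{xx}v\,.
\]
In $\psi_t$, the coefficient $q$ multiplies
\[
u_{xx}-\Lambda^{-2}u_{tt}=(u-\Lambda^2u)+\Lambda^2\phi-\Lambda^{-2}e_2=u+\Pi(pv)-\Lambda^{-2}e_2\,,
\]
which gives the last equation.

No error term loses derivatives. Indeed, by \eqref{basic}, \eqref{condK}, \eqref{source} and $-1\le\mu\le0$,
\[
\|e_1\|_2+\|e_2\|_\mu+\|e_3\|_1+\|e_4\|_0\lesssim_K N+\eps\,.
\]
Here we used $\|p_{xx}v\|_0\lesssim\|p\|_2\|v\|_1$ for $e_2$, and $\|\Lambda^{-2}u_t\|_1\le\|u_t\|_\mu$ for $e_3$.

We now differentiate $E$ using \eqref{decoupled}; this is legitimate by \eqref{class}. The principal terms cancel, because $(\phi,u_t)_{\mu+2}=(u_t,\Lambda^4\phi)_\mu$ and, as $\Pi\psi=\psi$, also $(av_x,\psi_x)_0=-(\psi,\Pi\pa_x(av_x))_0$. What remains is
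\[
\tfrac12E'=(\phi,e_1)_{\mu+2}+(u_t,e_2)_\mu+(av_x,\pa_xe_3)_0+(\psi,e_4)_0+\tfrac12(a_tv_x,v_x)_0+(v,v_t)_0\,.
\]
Hence $E'\lesssim_{A,K}E+\eps^2$, and Gronwall's lemma concludes the proof.
\end{proof}

\section{Nonlinear well posedness}

Fix $\sigma,r,\lambda$ as in Theorem \ref{main} and put $Y:=Y^{-1/2}$. We let $M_{s,\eps}$ act on each component of $U$, so that
\[
\|M_{s,1}U\|_Y=\|U\|_{X^s}\,.
\]
For $U_0\in\mathcal D$, let $U^n$ be the maximal solution of the ordinary differential equation
\begin{equation}\label{galerkin}
U^n_t=\Pi_n\mathcal F(t,U^n)\,,\qquad U^n(0)=\Pi_nU_0\,,
\end{equation}
in the finite dimensional range of $\Pi_n$.

\begin{lemma}[Uniform bounds]\label{uniform}
There are $T\in(0,1]$, $n_0$ and $A$, depending only on $\sigma,r,\lambda$ and the system, such that for $U_0\in\mathcal D$ and $n\ge n_0$ the solution $U^n$ exists on $[0,T]$ and satisfies $a[U^n]\ge A^{-1}$. If moreover $U_0\in X^s$ with $s\ge\sigma$, then
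\begin{equation}\label{weighted}
\sup_{[0,T]}\|M_{s,\eps}U^n\|_Y\lesssim_{s,\sigma,r,\lambda}\|M_{s,\eps}U_0\|_Y+\eps\,,\qquad\forall\,\eps\in(0,1]\,.
\end{equation}
\end{lemma}

\begin{proof}
Write $U^n=(y,y_t,\theta,\theta_t)$, and let $a,p,q$ be given by \eqref{apq}.

\smallskip
\emph{Step 1: a conditional estimate.} Suppose that $\|U^n\|_{X^\sigma}\le L$ and \eqref{condA} hold on $[0,\tau]\subset[0,1]$. By \eqref{hbound}, condition \eqref{condK} holds with a constant $K(L)$. Let $M=M_{s,\eps}$, $(u,v):=(My,M\theta)$ and $N:=\|MU^n\|_Y$. Applying $M$ to \eqref{galerkin}, we see that $(u,v)$ solves \eqref{linear} with $\Pi=\Pi_n$ and
\begin{align*}
f&=\big(M[G_1(x,h)]-pv_{xx}\big)+MBy+\alpha u_t+M\mathtt f_b\,,\\
g&=\big(M[G_2(x,h)]-av_{xx}-qu_{xx}\big)+MC\theta+\beta v_t+M\mathtt f_w\,.
\end{align*}
We have $Mh=(u,u_x,u_{xx},v,v_x,v_{xx})$, so $\|Mh\|_{-1}\lesssim N$. By Lemma \ref{leibniz}, up to errors of size $O(N+\eps)$ in $L^2$, the two terms in parentheses are
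\[
\sum_{j\ne6}\pa_{h_j}G_1\,Mh_j\qquad\text{and}\qquad\sum_{j\ne3,6}\pa_{h_j}G_2\,Mh_j\,.
\]
The first sum does not contain $v_{xx}$, and the second contains neither $u_{xx}$ nor $v_{xx}$. By \eqref{basic} they are $O(N)$ in $H^{-1/2}$ and in $L^2$ respectively. The other terms of $f$ and $g$ are controlled by Lemma \ref{lower} and \eqref{Mbounds}. Thus $\|f\|_{-1/2}+\|g\|_0\lesssim_{s,L}N+\eps$, and Proposition \ref{energy} gives
\begin{equation}\label{conditional}
\|MU^n(t)\|_Y\le\mathtt C_A\,e^{\omega t}\big(\|MU_0\|_Y+\eps\big)\quad\text{on }[0,\tau]\,,\qquad\omega=\omega(s,A,L)\,.
\end{equation}

\smallskip
\emph{Step 2: choice of the constants.} By \eqref{basic}, $\|(1-\Pi_n)w\|_{L^\infty}\lesssim n^{-1}\|w\|_2$ for all $w\in H^2$. So there is $n_0$ such that $a[\Pi_nU_0]\ge\lambda/2$ for all $U_0\in\mathcal D$ and $n\ge n_0$. We can then fix $A\ge2$, depending on $r$ and $\lambda$, such that at $t=0$ condition \eqref{condA} holds with $A/2$ in place of $A$. Set $L:=4\mathtt C_A(r+1)$ and choose $T\le1$ with
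\[
K(L)\,T\le A^{-1}\,,\qquad e^{\omega(\sigma,A,L)T}\le2\,.
\]
Suppose that $\|U^n\|_{X^\sigma}\le L$ on $[0,\tau]\subset[0,T]$. On this interval $a,p,q$ vary by at most $A^{-1}$, so \eqref{condA} holds. Then \eqref{conditional} with $s=\sigma$ and $\eps=1$ gives $\|U^n\|_{X^\sigma}\le L/2$. The norm starts below $L$, so by continuity it never reaches $L$. Hence $U^n$ exists on $[0,T]$, and Step 1 applies there for all $s\ge\sigma$ and $\eps\in(0,1]$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $T,n_0$ be given by Lemma \ref{uniform}, and fix $s\ge\sigma$.

\smallskip
\emph{Compactness.} Let $\mathcal K\subset\mathcal D\cap X^s$ be compact in $X^s$. We claim that
\[
\mathcal S:=\{U^n\,:\,U_0\in\mathcal K\,,\ n\ge n_0\}
\]
is relatively compact in $C^0([0,T];X^s)$. It is bounded, by \eqref{weighted} with $\eps=1$. Taking $\eps=1/j$ instead, we get
\[
\sup_{[0,T]}\|(1-\Pi_j)U^n\|_{X^s}\le\sup_{[0,T]}\|M_{s,1/j}U^n\|_Y\lesssim\|M_{s,1/j}U_0\|_Y+\frac1j\,.
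\]
The operators $M_{s,1/j}:X^s\to Y$ have norm at most one and tend to zero pointwise, by dominated convergence. So they tend to zero uniformly on $\mathcal K$, and $\Pi_j$ tends to the identity uniformly on $\mathcal S$. For fixed $j$, the elements of $\Pi_j\mathcal S$ take values in a finite dimensional space, and by \eqref{galerkin} they are uniformly Lipschitz in time. By the Arzel\`a--Ascoli theorem each $\Pi_j\mathcal S$ is totally bounded. Hence so is $\mathcal S$.

\smallskip
\emph{Existence.} For $U_0\in\mathcal K$, a subsequence of $U^n$ converges to some $U\in\overline{\mathcal S}\subset C^0([0,T];X^s)$. Passing to the limit in $X^{s-2}$ in the integral form of \eqref{galerkin}, we find
\begin{equation}\label{integral}
U(t)=U_0+\int_0^t\mathcal F(t',U(t'))\,dt'\,.
\end{equation}
Moreover $a[U]\ge A^{-1}$. Taking $\mathcal K=\{U_0\}$ proves (i).

\smallskip
\emph{Uniqueness.} Let $U'\in C^0([0,T');X^\sigma)$ be a second solution, with $U'(t_0)=U(t_0)$ for some $t_0<T'$. Since $G_i$ has degree at most two,
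\[
G_i(x,h)-G_i(x,h')=\sum_j\pa_{h_j}G_i(x,\bar h)\,(h_j-h'_j)\,,\qquad\bar h:=\tfrac12(h+h')\,.
\]
Therefore $(u,v):=(y-y',\theta-\theta')$ solves \eqref{linear} with $\Pi$ the identity, with $a,p,q$ evaluated at $\bar h$, and with
\[
f=\sum_{j\ne6}\pa_{h_j}G_1(x,\bar h)(h_j-h_j')+Bu+\alpha u_t\,,\qquad
g=\sum_{j\ne3,6}\pa_{h_j}G_2(x,\bar h)(h_j-h_j')+Cv+\beta v_t\,.
\]
At time $t_0$ we have $a\ge A^{-1}$. So on a short interval $[t_0,t_1]$, conditions \eqref{condA}--\eqref{condK} hold with some constants, by continuity and \eqref{hbound}. By \eqref{BC}, condition \eqref{source} holds there with $\mu=0$ and $\eps=0$. Proposition \ref{energy} gives $U'=U$ on $[t_0,t_1]$. As the set where $U'=U$ is closed, (ii) follows.

\smallskip
\emph{Continuous dependence.} Let $U_{0,\ell}\to U_0$ in $\mathcal D\cap X^s$, and let $\mathcal K$ consist of this sequence and its limit. The corresponding solutions $U_\ell$ all lie in the compact set $\overline{\mathcal S}$. Every cluster point of $(U_\ell)$ in $C^0([0,T];X^s)$ satisfies \eqref{integral}, so it equals $U$ by uniqueness. Hence $U_\ell\to U$, which proves (iii).
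\end{proof}

\end{document}
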